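\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\GL}{GL}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\numberwithin{equation}{section}

\title{Lower bounds on Betti numbers single out the twists of the polynomial ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
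We determine which quantum polynomial rings satisfy Krull's lower bound on the number of relations of a module of finite length: they are exactly the Zhang twists of the commutative polynomial ring. The Buchsbaum--Eisenbud--Horrocks bounds therefore fail over every other quantum polynomial ring. The total rank bound has the same characterization among rings with a point module. For an arbitrary skew polynomial ring, we compute the sharp replacement for Krull's bound.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A recurring principle in commutative algebra is that a small module needs a large free resolution. Its oldest instance is Krull's height theorem, which says that a point of $d$-dimensional space cannot be cut out by fewer than $d$ equations. Noncommutative projective geometry replaces the polynomial ring by a family of algebras over which the trivial module has the same Betti numbers, and one would like to know how much of the principle survives.

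\begin{defn}\label{def:qpr}
A \emph{quantum polynomial ring of dimension $d$} is a noetherian Koszul Artin--Schelter (AS) regular algebra $A$ with Hilbert series $(1-t)^{-d}$ that is \emph{Cohen--Macaulay}. The last condition means that every nonzero finitely generated graded module $M$ satisfies
\[
\min\{i:\Ext^i_A(M,A)\neq0\}+\GKdim M=d .
\]
\end{defn}

Examples include the skew polynomial rings \cite{LS} and the Sklyanin algebras \cite{TV}. Huang, Nguyen, Ure, Vashaw, Veerapen and Wang \cite[Theorem H]{HNUVVW}, building on work of Raedschelders and Van den Bergh \cite{RV}, proved that every quantum polynomial ring is a 2-cocycle twist of the commutative one. They asked which homological properties survive such twists and, more generally, quantum-symmetric equivalence \cite[Question E]{HNUVVW}. We consider the following three. Write $\beta_i(M)=\dim\Tor_i^A(M,\kk)$ and $\beta(M)=\sum_i\beta_i(M)$.

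\begin{defn}\label{def:bounds}
A quantum polynomial ring of dimension $d$ satisfies
\begin{itemize}
\item[(\textbf{B1})] \emph{Krull's bound} if $\beta_1(M)\ge d$,
\item[(\textbf{B2})] the \emph{total rank bound} if $\beta(M)\ge 2^d$, and
\item[(\textbf{B3})] the \emph{Buchsbaum--Eisenbud--Horrocks bounds} if $\beta_i(M)\ge\binom di$ for all $i$,
\end{itemize}
in each case for every nonzero finite-dimensional graded module $M$.
\end{defn}

For the polynomial ring, (\textbf{B1}) follows from the height bound for ideals of maximal minors \cite{EN}. The bound (\textbf{B2}) is a theorem of Walker \cite{Wa}, completed in characteristic two by VandeBogert and Walker \cite{VW}. The bounds (\textbf{B3}) form the conjecture of \cite{BE,Ha}; see \cite{BG} for a survey. Iyengar and Walker \cite{IW} showed that (\textbf{B2}) does not extend from modules to complexes.

Isolated noncommutative failures are easy to find. For instance, the trivial module of a cubic AS regular algebra of dimension three has Betti numbers $1,2,2,1$ \cite{ATV}. This leads to the question we address: which quantum polynomial rings satisfy the classical bounds? We show that only those with the same graded module category as the polynomial ring do.

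\begin{thm}\label{thm:main}
Let $A$ be a quantum polynomial ring of dimension $d\ge2$. The following are equivalent.
\begin{itemize}
\item[(i)] $A$ is isomorphic to a Zhang twist of $\kk[x_1,\dots,x_d]$.
\item[(ii)] $A$ satisfies Krull's bound.
\item[(iii)] Every graded right ideal of codimension two needs at least $d$ generators.
\end{itemize}
If $A$ has a point module, or if its Koszul dual is commutative, then these are also equivalent to:
\begin{itemize}
\item[(iv)] $A$ satisfies the total rank bound.
\end{itemize}
\end{thm}

In particular, (\textbf{B3}) holds for $A$ if and only if $A$ is a Zhang twist of the polynomial ring and the graded commutative conjecture holds in dimension $d$. We make no claim about that conjecture. We have also not been able to remove the extra hypothesis from the implication (iv)$\Rightarrow$(i).

Our second result measures the failure of Krull's bound. Let $A=\kk_{\mathbf q}[x_1,\dots,x_d]$ be the skew polynomial ring with relations $x_ix_j=q_{ij}x_jx_i$, where $q_{ii}=q_{ij}q_{ji}=1$. For a nonempty subset $I\subseteq\{1,\dots,d\}$, put
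\[
\Lambda_I=\Big\{a\in\ZZ^I:\sum_i a_i=0\Big\},\qquad
\omega(a,b)=\prod_{i,j\in I}q_{ij}^{a_ib_j},\qquad
Z_I=\{a\in\Lambda_I:\omega(a,\Lambda_I)=1\}.
\]
Let $s_I=[\Lambda_I:Z_I]^{1/2}$, which is a positive integer or $\infty$, and set
\[
\kappa(A)=\max\left\{\left\lceil\frac{|I|-1}{s_I}\right\rceil : I\neq\emptyset,\ s_I<\infty\right\}.
\]

\begin{thm}\label{thm:skew}
Let $A$ be a skew polynomial ring. Every nonzero finite-dimensional graded $A$-module $M$ satisfies
\[
\beta_1(M)\ge\beta_0(M)+\kappa(A).
\]
For every $b\ge1$, equality holds for some such module with $\beta_0(M)=b$.
\end{thm}

For the polynomial ring $\kappa=d-1$, and this is the classical bound of \cite{EN}. For generic $\mathbf q$ and any $d\ge2$ we get $\kappa=1$, so two elements can generate a proper right ideal of finite codimension in any number of variables. That dimensions should be divided by a matrix size is familiar from the noncommutative Forster--Swan theorems of Warfield \cite{War} and Stafford \cite{St}, which give upper bounds on numbers of generators.

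\subsection*{Conventions}
The base field $\kk$ is algebraically closed, of arbitrary characteristic, and $d\ge2$. Unadorned tensor products and dimensions are over $\kk$. Modules are graded right modules unless we say otherwise. For a graded automorphism $\phi$ of a graded algebra $S$, the \emph{Zhang twist} $S^\phi$ is $S$ with the product $a*b=a\,\phi^{\deg a}(b)$. Zhang also defines twists by twisting systems \cite{Zh}, and Theorem~\ref{thm:main} holds with either meaning of the term.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Betti numbers of modules of length two}\label{sec:two}

In this section $A=\kk\langle V\rangle/(R)$ is a quantum polynomial ring of dimension $d$, where $V=A_1$ and $R\subseteq V\otimes V$. Set $K_0=\kk$, $K_1=V$ and
\[
K_i=\bigcap_{a+b=i-2}V^{\otimes a}\otimes R\otimes V^{\otimes b}\qquad(i\ge2).
\]
The Koszul dual $E=A^!$ has components $E_i=K_i^*$, and its multiplication is dual to the inclusions $K_{i+j}\subseteq K_i\otimes K_j$. Because $A$ is Koszul with Hilbert series $(1-t)^{-d}$, we have $\dim K_i=\binom di$. For any module $M$, the spaces $\Tor^A_i(M,\kk)$ are the homology of the complex $M\otimes K_\bullet$ with differential
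\begin{equation}\label{eq:koszul}
m\otimes v_1\otimes\cdots\otimes v_i\longmapsto mv_1\otimes v_2\otimes\cdots\otimes v_i .
\end{equation}

The Koszul dual of a Koszul AS regular algebra is Frobenius \cite{Sm}. In other words, a generator $w$ of $K_d$ is a nondegenerate element of $K_i\otimes K_{d-i}$ for every $0\le i\le d$.

For $0\ne\ell\in V^*$, let $\partial_\ell\colon K_i\to K_{i-1}$ be contraction of the first tensor factor with $\ell$, and let $r_i(\ell)$ be its rank. The transpose of $\partial_\ell$ is left multiplication by $\ell$ from $E_{i-1}$ to $E_i$. Note that $r_0(\ell)=r_{d+1}(\ell)=0$ and $r_1(\ell)=1$. Define
\[
M_\ell=A/(\ker\ell\oplus A_{\ge2}).
\]
These are precisely the quotients of $A$ by its graded right ideals of codimension two.

The next lemma says that $\Tor^A(M_\ell,\kk)$ is computed by the mapping cone of multiplication by $\ell$ on $E$. Producing small Betti numbers from such a cone is the idea of Iyengar and Walker \cite{IW}, who multiply by an element of degree two in an exterior algebra. We use an element of degree one, and so obtain a module instead of a complex.

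\begin{lemma}\label{lem:betti}
For $0\ne\ell\in V^*$ and $0\le i\le d$, we have
\[
\beta_i(M_\ell)=2\binom di-r_i(\ell)-r_{i+1}(\ell).
\]
In particular, $\beta_1(M_\ell)=2d-1-r_2(\ell)$.
\end{lemma}

\begin{proof}
The module $M_\ell$ has a basis $e_0,e_1$ with $e_0v=\ell(v)e_1$ and $e_1v=0$ for $v\in V$. Hence the differential \eqref{eq:koszul} kills $e_1\otimes K_i$ and sends $e_0\otimes f$ to $e_1\otimes\partial_\ell f$. Its rank on $M_\ell\otimes K_i$ is therefore $r_i(\ell)$. Since this space has dimension $2\binom di$, the formula follows.
\end{proof}

\begin{lemma}\label{lem:right}
For $0\ne\ell\in V^*$, the map $\id\otimes\ell\colon R\to V$ has rank $r_{d-1}(\ell)$.
\end{lemma}

\begin{proof}
Contract the second tensor factor of $w$ with $\ell$, and call the result $w'\in V\otimes V^{\otimes(d-2)}$. We compute the rank of this two-fold tensor in two ways. Since $w$ is nondegenerate in $V\otimes K_{d-1}$, it equals the rank of $\partial_\ell$ on $K_{d-1}$. Since $w$ is nondegenerate in $R\otimes K_{d-2}$, it also equals the rank of $\id\otimes\ell$ on $R$.
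\end{proof}

Recall from \cite{ATV} that a \emph{point module} is a module generated in degree zero with Hilbert series $(1-t)^{-1}$. Such a module has a basis $e_0,e_1,\dots$ with $e_nv=\ell_n(v)e_{n+1}$, where the $\ell_n\in V^*$ are nonzero and satisfy
\begin{equation}\label{eq:point}
(\ell_n\otimes\ell_{n+1})(R)=0\qquad(n\ge0).
\end{equation}
Conversely, every such sequence defines a point module, which we say \emph{starts at} $\ell_0$. The use of the Cohen--Macaulay property in the next proof follows the treatment of point modules in \cite{LSm,SV}.

\begin{lemma}\label{lem:point}
If a point module starts at $\ell$, then $r_i(\ell)=\binom{d-1}{i-1}$ for $1\le i\le d$.
\end{lemma}

\begin{proof}
Let $P$ be the point module, and let $F_\bullet$ be its minimal graded free resolution. The differential \eqref{eq:koszul} sends $e_n\otimes w$ to $e_{n+1}\otimes\partial_{\ell_n}w$, which is nonzero because $w$ is nondegenerate. Thus $\Tor_d^A(P,\kk)=0$, and $F_i=0$ for $i\ge d$. As $\GKdim P=1$, the Cohen--Macaulay property gives $\Ext^i_A(P,A)=0$ for $i<d-1$. Therefore $\Hom_A(F_\bullet,A)$ is a minimal free resolution of the left module $P'=\Ext_A^{d-1}(P,A)$.

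Write $F_i=\bigoplus_jA(-j)^{\beta_{ij}}$. Comparing Hilbert series, we find
\begin{equation}\label{eq:euler}
\sum_{i,j}(-1)^i\beta_{ij}t^j=(1-t)^{d-1}.
\end{equation}
So the Hilbert series of $P'$ is
\[
(-1)^{d-1}\frac{(1-t^{-1})^{d-1}}{(1-t)^d}=\frac{t^{1-d}}{1-t},
\]
and $P'$ lives in degrees at least $1-d$. The module $\Hom_A(F_i,A)$ sits in position $d-1-i$ of its minimal resolution, and so is generated in degrees at least $-i$. Hence $\beta_{ij}=0$ for $j>i$. Minimality of $F_\bullet$ gives $\beta_{ij}=0$ for $j<i$, and then \eqref{eq:euler} gives $\beta_{ii}=\binom{d-1}{i}$.

Finally, \eqref{eq:koszul} identifies $\Tor_i^A(P,\kk)_i$ with the kernel of $\partial_\ell$ on $K_i$. Thus $r_i(\ell)=\binom di-\binom{d-1}{i}=\binom{d-1}{i-1}$.
\end{proof}

\begin{proposition}\label{prop:twist}
Suppose that $r_2(\ell)<d$ for all $0\ne\ell\in V^*$. Then $A\cong S^\phi$, where $S$ is the symmetric algebra on $V$ and $\phi\in\GL(V)$.
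\end{proposition}

\begin{proof}
By hypothesis, $(\ell\otimes\id)(R)$ is a proper subspace of $V$ for each $\ell\ne0$. So there is $\ell'\ne0$ with $(\ell\otimes\ell')(R)=0$. Repeating this choice produces a sequence satisfying \eqref{eq:point}, and hence a point module starts at every $\ell\ne0$. By Lemmas~\ref{lem:right} and~\ref{lem:point}, both maps
\[
\ell\otimes\id,\quad \id\otimes\ell\colon R\longrightarrow V
\]
have rank exactly $d-1$ for every $\ell\ne0$.

Let $\PP$ be the projective space of lines in $V^*$. The maps $\ell\otimes\id$ form a map of vector bundles $R\otimes\mathcal O_\PP(-1)\to V\otimes\mathcal O_\PP$ of constant rank $d-1$. The annihilator of its image is a line subbundle of $V^*\otimes\mathcal O_\PP$, and so defines a morphism $\sigma\colon\PP\to\PP$. In the same way, the maps $\id\otimes\ell$ define a morphism $\sigma'\colon\PP\to\PP$. By construction,
\[
\sigma[\ell]=[\ell']\iff(\ell\otimes\ell')(R)=0\iff\sigma'[\ell']=[\ell].
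\]
Thus $\sigma$ is an automorphism of $\PP$, and $\sigma[\ell]=[\ell\circ\phi]$ for some $\phi\in\GL(V)$.

Let $f\in R$. The image of $(\id\otimes\phi)(f)$ in $S_2$ is a quadratic form on $V^*$ that vanishes identically, so it is zero. This says that $f$ is a relation of $S^\phi$. We obtain a graded surjection $A\to S^\phi$, which is an isomorphism because the Hilbert series agree.
\end{proof}

\begin{proposition}\label{prop:small}
Suppose that $A$ is not isomorphic to $S^\phi$ for any $\phi\in\GL(V)$.
\begin{itemize}
\item[(1)] For general $\ell\in V^*$, we have $\beta_1(M_\ell)=d-1$.
\item[(2)] If $A$ has a point module or $E$ is commutative, then for general $\ell$ we also have $\beta_i(M_\ell)\le\binom di$ for all $i$. Consequently $\beta(M_\ell)<2^d$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By Proposition~\ref{prop:twist}, the open set on which $r_2(\ell)=d$ is nonempty. Now apply Lemma~\ref{lem:betti}.

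(2) By Lemma~\ref{lem:betti}, it suffices to show that
\begin{equation}\label{eq:ranks}
r_i(\ell)\ge\binom{d-1}{i-1}\qquad(1\le i\le d)
\end{equation}
for general $\ell$. These conditions are open, so it is enough to find one $\ell$ that satisfies them. If $A$ has a point module, then Lemma~\ref{lem:point} provides one.

Suppose instead that $E$ is commutative, and take any $\ell\neq0$. Then $E/\ell E$ is a finite-dimensional quotient of a polynomial ring in $d-1$ variables by an ideal generated by quadrics. Since $\kk$ is infinite, this ideal contains a regular sequence of $d-1$ quadrics. Hence $\dim(E/\ell E)_i\le\binom{d-1}{i}$, which is \eqref{eq:ranks}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Presentations over skew polynomial rings}\label{sec:skew}

In this section $A=\kk_{\mathbf q}[x_1,\dots,x_d]$. For $I\subseteq\{1,\dots,d\}$, let $A_I=A/(x_j:j\notin I)$. For nonempty $I$, let $T_I$ be the quantum torus obtained from $A_I$ by inverting the variables, graded by total degree. It has a unit of degree one. Hence $U\mapsto U_0$ is an equivalence from graded $T_I$-modules to $(T_I)_0$-modules, and all components $U_n$ have the same dimension.

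We regard a graded left or right $T_I$-module $U$ as an $A$-module through $A\to A_I\to T_I$. For $y\in\kk^I$, let $U^y$ be the $A$-module obtained from $U$ by multiplying the action of each $x_i$, $i\in I$, by $y_i$. When $y\in(\kk^\times)^I$, this is again a $T_I$-module.

The following facts about quantum tori are well known; compare \cite{MP}.

\begin{lemma}\label{lem:torus}
Let $I$ be nonempty. The following hold for left modules and for right modules.
\begin{itemize}
\item[(1)] If $s_I=\infty$, then $T_I$ has no nonzero graded module with finite-dimensional components.
\item[(2)] If $s_I<\infty$, then $T_I$ has a simple graded module $U$ with $\dim U_n=s_I$ for all $n$. Every simple graded module with finite-dimensional components is isomorphic to $U^y$ for some $y\in(\kk^\times)^I$.
\end{itemize}
\end{lemma}

\begin{proof}
The algebra $(T_I)_0$ has a basis of monomials $x^a$, $a\in\Lambda_I$, and $x^ax^b=\omega(a,b)x^bx^a$. Suppose it has a module of finite dimension $n>0$. Taking determinants gives $\omega(a,b)^n=1$ for all $a,b\in\Lambda_I$, so $n\Lambda_I\subseteq Z_I$. This proves (1).

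For (2), the center of $(T_I)_0$ is the Laurent polynomial ring spanned by the $x^z$, $z\in Z_I$. The quotient of $(T_I)_0$ by a maximal ideal of the center is a twisted group algebra of $\Lambda_I/Z_I$ with nondegenerate commutator form. It is therefore central simple of dimension $s_I^2$, that is, a matrix algebra of size $s_I$. So there is exactly one simple module for each character of the center, and it has dimension $s_I$. Since $\kk^\times$ is divisible, every homomorphism $Z_I\to\kk^\times$ extends to $\ZZ^I$. Thus rescaling by $(\kk^\times)^I$ permutes the characters of the center transitively.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $M$ be a finitely generated $A$-module of infinite dimension. Let $I$ be minimal among the subsets for which $M_I=M\otimes_AA_I$ has infinite dimension. Then $I\ne\emptyset$ and $s_I<\infty$. Moreover, there is a nonzero graded homomorphism $M\to U^y$, with $U$ as in Lemma~\ref{lem:torus} and $y\in(\kk^\times)^I$.
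\end{lemma}

\begin{proof}
The space $M\otimes_A\kk$ is finite-dimensional, so $I\neq\emptyset$. For $i\in I$, the element $x_i$ is normal, and $M_I/M_Ix_i=M_{I\setminus\{i\}}$ is finite-dimensional. Hence multiplication by $x_i$ maps $(M_I)_n$ onto $(M_I)_{n+1}$ for large $n$. The dimensions $\dim(M_I)_n$ are therefore eventually constant and nonzero, and every $x_i$ with $i\in I$ acts bijectively in large degrees.

It follows that the localization $M_I\otimes_{A_I}T_I$ agrees with $M_I$ in large degrees. It is thus a nonzero graded $T_I$-module with finite-dimensional components. By Lemma~\ref{lem:torus}, $s_I<\infty$ and this module has a quotient of the form $U^y$. The image of $M$ generates that quotient over $T_I$, so it is nonzero.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $M$ be a nonzero finite-dimensional $A$-module, and let $I$ be nonempty with $s_I<\infty$. Then
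\[
s_I\big(\beta_1(M)-\beta_0(M)\big)\ge|I|-1 .
\]
\end{proposition}

\begin{proof}
Put $s=s_I$, $b=\beta_0(M)$ and $r=\beta_1(M)$. Let $\varphi\colon F_1\to F_0$ be a minimal graded presentation of $M$, and let $U$ be a graded left $T_I$-module as in Lemma~\ref{lem:torus}(2). For $y\in\kk^I$, the degree zero part of $\varphi\otimes_AU^y$ is a linear map
\[
\Phi(y)\colon\kk^{rs}\longrightarrow\kk^{bs}
\]
with cokernel $(M\otimes_AU^y)_0$. The entries of $\varphi$ have positive degree, so the entries of $\Phi(y)$ are polynomials in $y$ without constant term.

If $y\ne0$, then some variable acts bijectively on $U^y$, and so $\kk\otimes_AU^y=0$. The module $M$ has a finite filtration whose factors are shifts of $\kk$, so $M\otimes_AU^y=0$ as well. Thus $\Phi(y)$ is surjective for all $y\neq0$, whereas $\Phi(0)=0$. In particular $r\ge b$, and the ideal of maximal minors of $\Phi$ in $\kk[y_i:i\in I]$ has height $|I|$.

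By \cite{EN}, a proper ideal generated by the maximal minors of an $m\times n$ matrix, with $m\le n$, has height at most $n-m+1$. Hence $|I|\le rs-bs+1$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $b\ge1$ and $r=b+\kappa(A)$. For all large $N$, the cokernel of a general graded homomorphism $\varphi\colon A(-N)^r\to A^b$ is finite-dimensional.
\end{proposition}

\begin{proof}
Let $X$ be the vector space of $b\times r$ matrices with entries in $A_N$. Fix a nonempty $I$ with $s=s_I<\infty$, and a right module $U$ as in Lemma~\ref{lem:torus}(2).

We first claim that, for large $N$,
\begin{equation}\label{eq:onto}
uA_N=U_N\qquad\text{for all }0\ne u\in U_0 .
\end{equation}
Since $U$ is simple, $u(T_I)_N=U_N$. Choose $m\ge1$ with $m\Lambda_I\subseteq Z_I$, and let $N\ge m|I|$. Take $a\in\ZZ^I$ of total degree $N$. Subtracting an element of $m\Lambda_I$, we can move all but one of its coordinates into $\{0,\dots,m-1\}$, and the remaining coordinate is then nonnegative. So $x^a$ is a scalar multiple of $x^zx^{a'}$, with $z\in Z_I$ and $x^{a'}\in A_N$. As $x^z$ acts on $U_0$ by a scalar, \eqref{eq:onto} follows. It also holds in $U^y$ for every $y\in(\kk^\times)^I$, because passing to $U^y$ only rescales the monomials.

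Fix $i_0\in I$, and let $Y=\{y\in(\kk^\times)^I:y_{i_0}=1\}$. We view elements of $U_0^b$ as row vectors and consider
\[
\Gamma_I=\big\{(y,[u],\varphi)\in Y\times\PP(U_0^b)\times X : u\varphi=0\text{ in }(U^y_N)^r\big\},
\]
where $\PP(U_0^b)$ is the space of lines. For fixed $(y,[u])$, the linear map $\varphi\mapsto u\varphi$ is surjective by \eqref{eq:onto}. Therefore
\[
\dim\Gamma_I=(|I|-1)+(bs-1)+\dim X-rs=\dim X+|I|-2-s\,\kappa(A)<\dim X .
\]
There are finitely many subsets $I$. So for large $N$, a general $\varphi\in X$ lies outside the images of all the $\Gamma_I$.

Let $M$ be the cokernel of such a $\varphi$, and suppose that $M$ has infinite dimension. Lemma~\ref{lem:detect} gives a nonzero graded map $M\to U^y$ for some $I$ with $s_I<\infty$ and some $y\in(\kk^\times)^I$. The images of the generators form a nonzero $u\in U_0^b$ with $u\varphi=0$ in $(U^y_N)^r$. The entries of $\varphi$ are homogeneous, so this equation persists when we replace $y$ by $y/y_{i_0}$. Hence $\varphi$ lies in the image of $\Gamma_I$, a contradiction.
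\end{proof}

\begin{Ex}\label{ex:two}
If $I=\{i,j,k\}$ has three elements, then the values of $\omega$ on $\Lambda_I$ are the powers of $q_{ij}q_{jk}q_{ki}$. These products also govern the point modules of $A$; see \cite{BDL}. Suppose that none of them is a root of unity, so that $s_I=\infty$ whenever $|I|\ge3$. Choose distinct scalars $c_1,\dots,c_d$, and let
\[
M=A\big/\big((x_1+\dots+x_d)A+(c_1x_1+\dots+c_dx_d)A\big).
\]
Then $M_I=\kk$ for $|I|\le2$. By Lemma~\ref{lem:detect}, $M$ is finite-dimensional. It has $\beta_1(M)=2$ for every $d$.
\end{Ex}

For skew polynomial rings, one module violates all the nontrivial inequalities in (\textbf{B3}) at once.

\begin{proposition}\label{prop:triple}
Suppose that $d\ge3$ and $q_{12}q_{23}q_{31}\ne1$. Let $\xi_1,\dots,\xi_d$ be the basis of $V^*$ dual to $x_1,\dots,x_d$, and let $\ell=\xi_1+\xi_2+\xi_3$. Then
\[
\sum_i\beta_i(M_\ell)t^i=(1+t)^d-t(1+t)^{d-2}.
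\]
In particular, $\beta_i(M_\ell)<\binom di$ for $1\le i\le d-1$, and $\beta(M_\ell)=3\cdot2^{d-2}$.
\end{proposition}

\begin{proof}
First let $d=3$. The space $\partial_\ell(R)$ is spanned by $x_2-q_{12}x_1$, $x_3-q_{23}x_2$ and $x_1-q_{31}x_3$. These are linearly independent because $q_{12}q_{23}q_{31}\ne1$. So the ranks $r_1,r_2,r_3$ are $1,3,1$, and Lemma~\ref{lem:betti} gives the Betti numbers $1,2,2,1$.

In general, $E$ has a basis of squarefree monomials in the $\xi_j$. It is free as a left module over the subalgebra generated by $\xi_1,\xi_2,\xi_3$, with basis the squarefree monomials in $\xi_4,\dots,\xi_d$. Passing from $3$ to $d$ variables therefore multiplies both $\sum_i(\dim E_i)t^i$ and $\sum_ir_i(\ell)t^i$ by $(1+t)^{d-3}$. By Lemma~\ref{lem:betti},
\[
\sum_i\beta_i(M_\ell)t^i=(1+2t+2t^2+t^3)(1+t)^{d-3}=(1+t)^d-t(1+t)^{d-2}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
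\section{Proofs of Theorems \ref{thm:main} and \ref{thm:skew}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii) and (iv). A twisting system induces an equivalence of graded module categories that preserves the underlying graded vector spaces \cite{Zh}. It carries minimal free resolutions to minimal free resolutions with the same ranks. So it is enough to treat the polynomial ring. There, (\textbf{B1}) is the case $\mathbf q=1$ and $I=\{1,\dots,d\}$ of Proposition~\ref{prop:lower}. The bound (\textbf{B2}) is proved in \cite{Wa} when $\operatorname{char}\kk\ne2$ and in \cite{VW} when $\operatorname{char}\kk=2$.

(ii)$\Rightarrow$(iii). The least number of generators of a proper graded right ideal $J$ is $\beta_1(A/J)$.

(iii)$\Rightarrow$(i). If (i) fails, then Proposition~\ref{prop:small}(1) gives a graded right ideal of codimension two with $d-1$ generators.

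(iv)$\Rightarrow$(i). Under either of the extra hypotheses, this is Proposition~\ref{prop:small}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
The inequality follows from Proposition~\ref{prop:lower}, since $\beta_1(M)-\beta_0(M)$ is an integer. Proposition~\ref{prop:upper} gives a finite-dimensional module with $\beta_0=b$ and $\beta_1\le b+\kappa(A)$, and the inequality then forces equality.
\end{proof}

We can now answer \cite[Question E]{HNUVVW} for the two bounds that are known in the commutative case.

\begin{Cor}
Krull's bound and the total rank bound are preserved by Zhang twists. For every $d\ge3$, neither is preserved by 2-cocycle twists or by quantum-symmetric equivalence of quantum polynomial rings of dimension $d$.
\end{Cor}

\begin{proof}
The first statement was shown in the proof of Theorem~\ref{thm:main}. By \cite[Theorem H]{HNUVVW}, Koszul AS regular algebras with the same global dimension and Hilbert series are quantum-symmetrically equivalent and are 2-cocycle twists of one another. The polynomial ring satisfies both bounds, while the skew polynomial ring of Proposition~\ref{prop:triple} satisfies neither.
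\end{proof}

\begin{remark}
The total rank bound can fail by an exponential factor. Let $A$ and $M_\ell$ be as in Proposition~\ref{prop:triple}, with three variables. Then $A^{\otimes m}$ is a skew polynomial ring in $d=3m$ variables, and the K\"unneth formula gives $\beta(M_\ell^{\otimes m})=6^{d/3}$.
\end{remark}

Theorem~\ref{thm:skew} gives the correct form of Krull's bound for skew polynomial rings. We do not know the correct form of the total rank bound, even roughly.

\begin{ques}
Is there a constant $c>1$ such that $\beta(M)\ge c^{\,d}$ for every nonzero finite-dimensional graded module $M$ over every quantum polynomial ring of dimension $d$?
\end{ques}

\end{document}
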